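# A short proof of the $L^1$ decay theorem for the fractional drift–diffusion–Poisson system, and its exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achleitner, Jüngel and Yamamoto stated that solutions of the fractional drift–diffusion–Poisson system approach the fractional heat kernel in $L^1$ at rate $t^{-1/2}$, provided $|x|^d\rho_0\in L^q$ for some $q>d/\theta$. We show that this statement is false for $q>2d/\theta$, and we prove it in every case in which it is true. The main argument takes about a page. It treats all $0<\theta\le2$ at once and needs no entropy, no propagation of moments and no derivative of the solution.

## 1. Introduction

Let $d\ge2$, $0<\theta\le2$ and $\Lambda=(-\Delta)^{\theta/2}$. We consider
$$
\partial_t\rho+\Lambda\rho=\operatorname{div}(\rho b),\qquad b=\nabla\psi,\qquad -\Delta\psi=\rho,\qquad \rho(0)=\rho_0 \tag{1}
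$$
in $\mathbb R^d$. As usual, $b=K*\rho$ with $K(x)=-x/(|S^{d-1}|\,|x|^d)$. By a *solution* we mean a distributional solution $\rho\in C([0,\infty);L^1)$ such that, for some constants $M$ and $A$,
$$
\rho\ge0,\qquad \|\rho(t)\|_1=M,\qquad \|\rho(t)\|_\infty\le A(1+t)^{-d/\theta}. \tag{2}
$$
These are the standing assumptions of [AJY], except that [AJY] also assumes continuity in $L^\infty$. Their intermediate $L^p$ bounds follow from (2) by interpolation.

Let $G_t$ be the kernel of $e^{-t\Lambda}$, and put
$$
E(t)=\|\rho(t)-MG_t\|_1 .
$$

> **Statement of [AJY, Theorem 1].** If $\theta<d/2$ and $|x|^d\rho_0\in L^q$ for some $q>d/\theta$, then
> $$E(t)\le C(1+\theta t)^{-1/2}\quad\text{for all }t>0. \tag{D}$$

**This statement cannot be proved as printed, because it is false for large $q$.** For example, take $d=3$, $\theta=1$, $q=13$ and $\rho_0=(1+|x|^2)^{-13/8}$. We shall see that there is a solution satisfying all the hypotheses for which $E(t)\asymp t^{-1/4}$ as $t\to\infty$.

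### Results

Throughout we assume only
$$\theta<d-1,$$
which follows from $\theta<d/2$ because $d\ge2$. We write
$$
m(r)=\int_{|y|>r}\rho_0(y)\,dy,\qquad R=t^{1/\theta}.
$$

**Theorem 1.** Every solution satisfies, for all $t>0$,
$$
\|\rho(t)-G_t*\rho_0\|_1\le C(1+t)^{-1/\theta} \tag{3}
$$
and
$$
E(t)\le \frac CR\Big(1+\int_0^R m(r)\,dr\Big), \tag{4}
$$
where $C=C(d,\theta,M,A)$.

**Corollary 2 (the theorem of [AJY], corrected and sharpened).** Let $|x|^d\rho_0\in L^q$ with $1<q<\infty$. Then, for $t\ge2$,
$$
E(t)\le C\begin{cases}t^{-1/\theta},&q<d,\\ t^{-1/\theta}\log t,&q=d,\\ t^{-d/(q\theta)},&q>d,\end{cases}
$$
where $C$ now also depends on $q$ and $\||x|^d\rho_0\|_q$. In particular, (D) holds if
$$
\theta<2\ \text{ and }\ q\le 2d/\theta,\qquad\text{or}\qquad \theta=2\ \text{ and }\ q<d. \tag{Q}
$$

The next theorem decides (D) for each individual solution, and shows that (Q) cannot be relaxed.

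**Theorem 3.**

(a) For $\theta<2$, (D) holds if and only if $m(r)=O(r^{-\theta/2})$. For $\theta=2$, (D) holds if and only if $m(r)=O(r^{-1})$ and $\mu(r)=\int_{|y|\le r}y\,\rho_0(y)\,dy$ is bounded.

(b) Whenever (Q) fails, there are a smooth positive $\rho_0\in L^1\cap L^\infty$ with $|x|^d\rho_0\in L^q$ and a solution $\rho\in C([0,\infty);L^1\cap L^\infty)$ for which (D) fails.

### Previous work

For the linear equation, Vázquez [V] proved the optimal $L^1$ rate $t^{-1/\theta}$ for data with a finite first moment.

For (1) with $\theta>1$, the asymptotics go back to Kobayashi–Kawashima [KK] and Ogawa–Yamamoto [OY]. In this range Duhamel's formula can be estimated directly, because $\|\nabla G_\tau\|_1\sim\tau^{-1/\theta}$ is integrable at $\tau=0$.

The difficult range is $\theta\le1$, where this integrability fails. I know of two approaches to it.

- Yamamoto and Sugiyama [YS, Proposition 2.10] obtain the rate $t^{-1/\theta}$ for data with a first moment and solutions in $C^\infty((0,\infty);H^\infty)$. Their proof also gives (3) for such smooth solutions. It first establishes decay of higher Sobolev norms by energy estimates, and it uses the Kato–Ponce, fractional Gagliardo–Nirenberg and Hardy–Littlewood–Sobolev inequalities.
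- The argument of [AJY] uses self-similar variables, the entropy method of Gentil–Imbert [GI], a modified logarithmic Sobolev inequality, the Csiszár–Kullback inequality, pointwise kernel bounds and a long weighted $L^q$ estimate. The step that fails is identified at the end of Section 3.

### What is new

The main contribution is the proof of (3) in Section 2. It replaces all of these tools by Plancherel's theorem, Cauchy–Schwarz and integration by parts, and it applies directly to distributional solutions. The idea is that $s\mapsto G_{t-s}*\rho(s)$ solves a pure transport equation, up to a commutator whose bound has no singularity at $s=t$. This is the commutator of Friedrichs and of DiPerna–Lions [DL, Lemma II.1], with the heat kernel as the mollifier. We prove the required bound directly.

To my knowledge, Theorem 3 is also new. The splitting at time $t/2$ and the bound (6) below are standard (see [YS]), and our linear estimates are variants of those in [V].

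Section 2 is the complete proof of the decay theorem. Section 3 and the appendix are needed only for Theorem 3.

## 2. Proof of Theorem 1 and Corollary 2

### Three elementary facts

The kernel $G_\tau(x)=\tau^{-d/\theta}G_1(\tau^{-1/\theta}x)$ is a smooth probability density with bounded derivatives. It is radial and strictly decreasing in $|x|$, being a centred Gaussian or, by subordination, a mixture of centred Gaussians. Hence
$$
\int|z|\,|\nabla G_\tau(z)|\,dz=-\int z\cdot\nabla G_\tau(z)\,dz=d,
\qquad \|\nabla G_\tau\|_1=\kappa\,\tau^{-1/\theta}, \tag{5}
$$
where $\kappa=\|\nabla G_1\|_1<\infty$.

Splitting the convolution with $K$ at any radius $r>0$ gives
$$
\|K*f\|_\infty\le C\big(r\|f\|_\infty+r^{1-d}\|f\|_1\big). \tag{6}
$$
Applied to $f=\rho(s)-\rho(s')$ with small $r$, this shows that $b\in C([0,\infty);L^\infty)$. With $f=\rho(s)$ and $r=(1+s)^{1/\theta}$, it gives $\|b(s)\|_\infty\le C(1+s)^{-(d-1)/\theta}$. This is integrable on $(0,\infty)$ because $\theta<d-1$.

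Finally, $|\hat b(\xi)|=|\hat\rho(\xi)|/|\xi|$ and $|e^{-iz\cdot\xi}-1|\le|z||\xi|$. By Plancherel's theorem,
$$
\|b(\cdot-z)-b\|_2\le|z|\,\|\rho\|_2. \tag{7}
$$

### Proof of (3)

The left side of (3) is at most $2M$, so we may fix $t\ge1$. Put
$$
u(s)=G_{t-s}*\rho(s).
$$
This is a continuous path in $L^1$ from $u(0)=G_t*\rho_0$ to $u(t)=\rho(t)$. Equation (1) says that $\partial_s\hat\rho+|\xi|^\theta\hat\rho=i\xi\cdot\widehat{\rho b}$. Therefore
$$
\partial_su(s,x)=\int\nabla G_{t-s}(z)\cdot(\rho b)(s,x-z)\,dz,\qquad 0\le s<t. \tag{8}
$$
In particular, $u\in C^1([0,t);L^1)$. Also $u(s)\in W^{1,1}$ for $s<t$, by (5). We compare both ends of the path with its midpoint $h=u(t/2)$.

*First half.* By (5) and (8),
$$
\|h-G_t*\rho_0\|_1\le \kappa M(t/2)^{-1/\theta}\int_0^{t/2}\|b(s)\|_\infty\,ds. \tag{9}
$$

*Second half.* Suppressing the variable $s$, rewrite (8) as
$$
\partial_su=b\cdot\nabla u+g,\qquad
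g(x)=\int\nabla G_{t-s}(z)\cdot\big(b(x-z)-b(x)\big)\,\rho(x-z)\,dz .
$$
Cauchy–Schwarz in $x$, followed by (7) and (5), gives
$$
\|g\|_1\le\|\rho\|_2^2\int|z|\,|\nabla G_{t-s}(z)|\,dz=d\,\|\rho\|_2^2\le dM\|\rho\|_\infty .
$$

Let $w=u-h$. Then $w(t/2)=0$, $\|w\|_1\le2M$ and
$$\partial_sw=b\cdot\nabla w+b\cdot\nabla h+g.$$
Multiply by $\operatorname{sgn}w$ and integrate in $x$. Since $|w|\in W^{1,1}$, and both $b$ and $\operatorname{div}b=-\rho$ are bounded,
$$
\int b\cdot\nabla|w|\,dx=\int\rho\,|w|\,dx\le2M\|\rho\|_\infty .
$$
Moreover, $\|\nabla h\|_1\le\kappa M(t/2)^{-1/\theta}$ by (5). Thus, for almost every $s\in(t/2,t)$,
$$
\frac{d}{ds}\|w\|_1\le \kappa M(t/2)^{-1/\theta}\|b\|_\infty+(d+2)M\|\rho\|_\infty .
$$

Integrating over $(t/2,t)$ and adding (9), we obtain
$$
\|\rho(t)-G_t*\rho_0\|_1\le\kappa M(t/2)^{-1/\theta}\int_0^t\|b(s)\|_\infty\,ds+(d+2)M\int_{t/2}^t\|\rho(s)\|_\infty\,ds .
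$$
The first integral is bounded uniformly in $t$. By (2), the second is at most $Ct^{1-d/\theta}\le Ct^{-1/\theta}$. This proves (3). ∎

### Proof of (4)

By (5), $\|G_t(\cdot-y)-G_t\|_1\le\min\{2,\kappa|y|/R\}$. Integrating against $\rho_0(y)\,dy$ gives
$$
\|G_t*\rho_0-MG_t\|_1\le \frac CR\int\min\{R,|y|\}\,\rho_0(y)\,dy=\frac CR\int_0^Rm(r)\,dr .
$$
Adding (3) gives (4). ∎

### Proof of Corollary 2

We have $m(r)\le M$. By Hölder's inequality with $q'=q/(q-1)$, we also have
$$
m(r)\le\big\||x|^d\rho_0\big\|_q\Big(\int_{|y|>r}|y|^{-dq'}dy\Big)^{1/q'}=Cr^{-d/q}.
$$
Inserting these two bounds into (4) gives the three rates. Under (Q), the applicable rate is $O(t^{-1/2})$. Since $E(t)\le2M$ for all $t$, (D) follows. ∎

## 3. Sharpness: proof of Theorem 3

### A lower bound

Test $MG_t-G_t*\rho_0$ against $G_t$, and use $G_t*G_t=G_{2t}$ and radial monotonicity:
$$
G_t(0)\,\|MG_t-G_t*\rho_0\|_1\ge\int\big(G_{2t}(0)-G_{2t}(y)\big)\rho_0(y)\,dy
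\ge\big(G_{2t}(0)-G_{2t}(Re_1)\big)\,m(R).
$$
By scaling, this reads
$$
\|G_t*\rho_0-MG_t\|_1\ge c\,m(R),\qquad c=\frac{G_2(0)-G_2(e_1)}{G_1(0)}>0. \tag{10}
$$
Together with (3), it gives
$$
E(t)\ge c\,m(R)-C/R. \tag{11}
$$

### Proof of (a)

Estimate (D) is equivalent to $E(t)=O(R^{-\theta/2})$ as $R\to\infty$. Since $\theta/2\le1$, inequality (11) shows that (D) forces $m(r)=O(r^{-\theta/2})$. For $\theta<2$, the converse follows at once from (4).

Now let $\theta=2$ and $m(r)=O(1/r)$. Taylor's formula for the Gaussian gives
$$\|G_t(\cdot-y)-G_t+y\cdot\nabla G_t\|_1\le C|y|^2/R^2.$$
Use this for $|y|\le R$, and use $\|G_t(\cdot-y)-G_t\|_1\le2$ for $|y|>R$. Then
$$
\|G_t*\rho_0-MG_t+\mu(R)\cdot\nabla G_t\|_1\le\frac C{R^2}\int\min\{R,|y|\}^2\rho_0\,dy=\frac{2C}{R^2}\int_0^R r\,m(r)\,dr=O(1/R).
$$
By rotation invariance, $\|\mu\cdot\nabla G_t\|_1=\|\partial_1G_1\|_1\,|\mu|/R$. With (3) we obtain
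$$R\,E(t)=\|\partial_1G_1\|_1\,|\mu(R)|+O(1).$$
So (D) holds exactly when $\mu$ is bounded. ∎

### Proof of (b)

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Both data below are positive and lie, with all their derivatives, in $L^1\cap L^\infty$. Proposition A in the appendix therefore provides the required solutions.

*Case $q>2d/\theta$.* Choose $a$ with $d/q<a<\theta/2$, and let
$$\rho_0=\langle x\rangle^{-d-a}.$$
Then $|x|^d\rho_0\le\langle x\rangle^{-a}\in L^q$, and $m(r)\asymp r^{-a}$ for large $r$. Since $a<1$, (4) and (11) give
$$
E(t)\asymp t^{-a/\theta}\qquad(t\to\infty).
$$
This contradicts (D), because $a/\theta<1/2$. The example in the introduction is the case $a=1/4$.

*Case $\theta=2$, $q=d$.* Let
$$
\rho_0(x)=\frac{1+x_1/\langle x\rangle}{\langle x\rangle^{d+1}\log(1+\langle x\rangle)}.
$$
Then $|x|^d\rho_0\le 2/\big(\langle x\rangle\log(1+\langle x\rangle)\big)\in L^d$. However,
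$$
\mu_1(r)=\int_{|y|\le r}\frac{y_1^2\,dy}{\langle y\rangle^{d+2}\log(1+\langle y\rangle)}\longrightarrow\infty ,
$$
so (D) fails by part (a). ∎

The data $\langle x\rangle^{-d-a}$ with $a\downarrow d/q$ also show that the exponent $d/(q\theta)$ in Corollary 2 is optimal for $q>d$.

### Where the entropy argument fails

The proof in [AJY] rests on an entropy–dissipation inequality for $\Phi(s)=s^p$ with $1<p<2$. For the linear equation with $\theta<2$, that inequality yields [AJY, Proposition 3]. By the Csiszár–Kullback inequality, this proposition would imply
$$
\|G_t*\rho_0-MG_{t+1/\theta}\|_1=O(t^{-1/2})\quad\text{whenever}\quad\int\rho_0^p\,G_{1/\theta}^{1-p}\,dx<\infty .
$$
Here $G_{t+1/\theta}$ may be replaced by $G_t$, since $\|\partial_tG_t\|_1\le2d/(\theta t)$ by scaling and (5).

Now $G_{1/\theta}\asymp\langle x\rangle^{-d-\theta}$ by [BG]. So the integral is finite for $\rho_0=\langle x\rangle^{-d-a}$ as soon as $a>\theta(1-1/p)$. For $p<2$ this allows $a<\theta/2$, which contradicts (10). Hence that proposition is false for $1<p<2$.

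The cause appears to be the order of the arguments in the Bregman distance $D_\Phi$. The entropy dissipation involves $D_\Phi(f(x),f(x+y))$, whereas the inequality of Wu [W] and Chafaï [Ch] involves $D_\Phi(f(x+y),f(x))$. The two agree for $p=2$ but not for $p<2$. None of our proofs depends on this diagnosis.

## Appendix. Existence of the solutions in Theorem 3(b)

Global existence and decay for smooth nonnegative data are known in various settings [LRZ, OY, SYK]. We include a proof so that the counterexamples are self-contained. The tools are standard: Step 2 follows the maximum principle argument of [CC], and Step 3 uses a logarithmic estimate as in [BKM].

**Proposition A.** Let $\rho_0>0$ be smooth and lie, with all its derivatives, in $L^1\cap L^\infty$. Then (1) has a solution $\rho\in C([0,\infty);L^1\cap L^\infty)$ satisfying (2).

*Proof.* **Step 1: the viscous problem.** For $0<\varepsilon\le1$, replace $\Lambda$ by $L=\Lambda-\varepsilon\Delta$. The kernel $S_t$ of $e^{-tL}$ is a probability density with $\|\nabla S_t\|_1\le C(\varepsilon t)^{-1/2}$.

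Let $X_k=W^{k,1}\cap W^{k,\infty}$. By (6) and Leibniz's rule, the bilinear map $(f_1,f_2)\mapsto f_1\,(K*f_2)$ is bounded on each $X_k$, and
$$\|f\,(K*f)\|_{X_k}\le C_k\|f\|_{X_{k-1}}\|f\|_{X_k}\qquad(k\ge1).$$
The contraction principle therefore solves
$$
\rho(t)=S_t*\rho_0+\int_0^t\nabla S_{t-s}*(\rho b)(s)\,ds
$$
locally in time in each $X_k$. By the singular Gronwall lemma and induction on $k$, no $X_k$ norm blows up while the $X_0$ norm stays bounded.

The solution is thus smooth and vanishes at spatial infinity together with its derivatives. It satisfies
$$
\partial_t\rho+L\rho-b\cdot\nabla\rho=-\rho^2. \tag{12}
$$
The maximum principle gives $0\le\rho\le\|\rho_0\|_\infty$, and the integral equation gives $\int\rho=M$. So the $X_0$ norm is bounded and the solution is global. All constants below are independent of $\varepsilon$.

**Step 2: decay.** The function $N(t)=\|\rho(t)\|_\infty$ is locally Lipschitz. For almost every $t$, we have $N'(t)=\partial_t\rho(t,x)$ at a maximum point $x$.

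Suppose $\theta<2$. At such a point, the singular integral formula for $\Lambda$ gives, for every $r>0$,
$$
L\rho(x)\ge c\int_{|z|>r}\frac{N-\rho(x+z)}{|z|^{d+\theta}}\,dz\ge c_1Nr^{-\theta}-c_2Mr^{-d-\theta}.
$$
Choosing $r^d=2c_2M/(c_1N)$, we get $N'\le-c_3N^{1+\theta/d}$ from (12). Hence $N(t)\le A(1+t)^{-d/\theta}$.

Suppose $\theta=2$, so that $d\ge4$. Then (12) gives $N'\le-N^2$, so $N$ decreases and $N(t)\le1/t$. By (6) with $r=t^{1/d}$, we have $\|b(t)\|_\infty\le Ct^{-1+1/d}$. Since now $S_t=G_{(1+\varepsilon)t}$, Duhamel's formula on $[t/2,t]$ yields
$$
N(t)\le Ct^{-d/2}+Ct^{-1/4}N(t/2)\qquad(t\ge1).
$$
Finitely many iterations give $N(t)\le A(1+t)^{-d/2}$.

**Step 3: a gradient bound.** Let $D(t)=\max_i\|\partial_i\rho(t)\|_\infty$. Split $\partial_ib=K*\partial_i\rho$ at a radius $\delta\le1$, and integrate by parts in the outer region. This gives
$$
\|\nabla b\|_\infty\le C\big(\delta D+N(1+|\log\delta|)+M\big).
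$$
With $\delta=1/(e+D)$ we obtain $\|\nabla b\|_\infty\le C\log(e+D)$. Differentiating (12) and applying the maximum principle gives
$$
D(t)\le D(0)+C\int_0^tD\log(e+D)\,ds .
$$
So $D\le C_T$ on each interval $[0,T]$.

**Step 4: the limit $\varepsilon\to0$.** Mollifying the equation at any scale $\delta>0$ and using Step 3, we find
$$
\|\rho(t)-\rho(s)\|_\infty\le C_T\,\delta+C_\delta|t-s|\qquad(0\le s,t\le T).
$$
By Arzelà–Ascoli, a subsequence converges locally uniformly. The limit, again denoted by $\rho$, is nonnegative, lies in $C([0,\infty);L^\infty)$ and obeys the decay bound of Step 2. By Fatou's lemma, $\|\rho(t)\|_1\le M$.

Since $K$ is locally integrable and tends to zero at infinity, the fields $b$ converge pointwise and boundedly. We may therefore pass to the limit in the weak formulation. For every Schwartz function $\varphi$,
$$
\int\rho(t)\varphi\,dx-\int\rho_0\varphi\,dx=-\int_0^t\!\!\int\rho\,(\Lambda\varphi+b\cdot\nabla\varphi)\,dx\,ds .
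$$
Take $\varphi=e^{-|x|^2/n^2}$ and let $n\to\infty$. Both $\Lambda\varphi$ and $\nabla\varphi$ tend to zero uniformly, so $\|\rho(t)\|_1=M$. Continuity in $L^1$ now follows from Scheffé's lemma. ∎
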